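\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\providecommand{\Z}{\mathbb{Z}}
\providecommand{\N}{\mathbb{N}}
\providecommand{\R}{\mathbb{R}}
\providecommand{\T}{\mathbb{T}}
\providecommand{\E}{\mathbb{E}}
\providecommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\numberwithin{equation}{section}

\begin{document}

\title{The pointwise Beurling-Helson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $\phi:\T\rightarrow\T$ is continuous and not affine, and $\varepsilon>0$, then $\|\exp(-2\pi iz\phi)\|_{A(\T)}\geq\log^{1-\varepsilon}|z|$ for all integers $z$ outside a set of density zero. If $\phi$ is absolutely continuous there are only finitely many exceptions. The exponent $1$ is best possible.
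\end{abstract}

\maketitle

\section{Introduction}

Our conventions are those of \cite{Rud}. For a compact Abelian group $G$ with dual $\wh{G}$, the algebra $A(G)$ consists of the functions $f=\sum_{\gamma\in\wh{G}}\wh{f}(\gamma)\gamma$ for which
\begin{equation*}
\|f\|_{A(G)}:=\sum_{\gamma\in\wh{G}}{|\wh{f}(\gamma)|}
\end{equation*}
is finite; other continuous functions are given infinite norm. A map $\phi$ from $\T:=\R/\Z$ to itself is \emph{affine} if $\phi(x)=wx+b$ for some $w\in\Z$ and $b\in\T$.

The subject begins with the following result.
\begin{theorem}[{Beurling and Helson \cite{BH}}]
Suppose that $\phi:\T\rightarrow\T$ is continuous and $\|\exp(-2\pi iz\phi)\|_{A(\T)}$ is bounded over $z\in\Z$. Then $\phi$ is affine.
\end{theorem}
Kahane \cite{Kah} conjectured that boundedness can be relaxed to growth $o(\log|z|)$. One cannot ask for more, since piecewise linear maps have growth $O(\log|z|)$. Lebedev \cite{Leb12} relaxed it to a small power of $\log\log|z|$, Konyagin and Shkredov \cite{KS} to $\log^{\frac{1}{22}-\varepsilon}|z|$, and Sanders \cite{San26} to $\log^{\frac18-\varepsilon}|z|$. The conjecture has since been proved:
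\begin{theorem}[{Ohrysko \cite{Ohr}}]
Suppose that $\phi:\T\rightarrow\T$ is continuous and not affine. Then
$$\frac1N\sum_{z=1}^N{\|\exp(-2\pi iz\phi)\|_{A(\T)}}=\Omega_\phi(\log N)\text{ as }N\rightarrow\infty.$$
\end{theorem}
These arguments use all the powers of $\exp(-2\pi i\phi)$ together, and show that some of them are large. It remains to decide whether each of them is large, that is whether every non-affine $\phi$ has
\begin{equation}\label{eqn.conj}
\|\exp(-2\pi iz\phi)\|_{A(\T)}=\Omega_\phi(\log|z|)\text{ as }|z|\rightarrow\infty.
\end{equation}
Ohrysko points out that his proof does not bound an individual power. The pointwise bounds we know of in the literature (see \cite{Leb10}) need $\phi'$ to be continuous, and depend on its modulus of continuity.

We prove (\ref{eqn.conj}), up to double logarithms, in two senses. First, it holds for almost every $z$:
\begin{theorem}\label{thm.density}
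Suppose that $\phi:\T\rightarrow\T$ is continuous and
$$\|\exp(-2\pi iz\phi)\|_{A(\T)}=o\left(\frac{\log z}{(\log\log z)^2}\right)$$
as $z\rightarrow\infty$ through some subset of $\N$ of positive upper density. Then $\phi$ is affine.
\end{theorem}
Secondly, under a weak regularity assumption it holds for every large $z$:
\begin{theorem}\label{thm.every}
Suppose that $\phi:\T\rightarrow\T$ is continuous and
$$\liminf_{|z|\rightarrow\infty}{\frac{(\log\log|z|)^2}{\log|z|}\|\exp(-2\pi iz\phi)\|_{A(\T)}}<c_1.$$
Then there is $a\in\R$ such that $\phi'=a$ almost everywhere on every arc on which $\phi$ has bounded variation. In particular, if $\phi$ is absolutely continuous then it is affine.
\end{theorem}
Piecewise linear maps show that both theorems are sharp apart from the factor $(\log\log|z|)^2$. We do not prove (\ref{eqn.conj}) itself: that factor is lost, and for maps such as singular homeomorphisms we allow an exceptional set of density zero.

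\subsection*{Notation} We write $C_1,C_2,\dots$ and $c_1$ for positive absolute constants, and implied constants are absolute unless they carry a subscript. We put $e(\theta):=\exp(2\pi i\theta)$, write $\|\theta\|_\T$ for the distance from $\theta$ to $\Z$, and write $\T_N$ for the subgroup of $\T$ of order $N$. Maps $\T\rightarrow\T$ are identified with continuous lifts $\R\rightarrow\R$ where convenient. Finally, $tB$ is the $t$-fold sumset of $B$, and $\nu^{\ast t}$ is the $t$-fold convolution of $\nu$.

\section{Proofs of Theorems \ref{thm.density} and \ref{thm.every}}

The arguments of \cite{Leb12,KS,San26} rest on the idea of quantitative continuity, which is due to Green and Konyagin \cite{GK}: a function of algebra norm $M$ is nearly constant, in a mean sense, on all translates of a set whose size is controlled by $M$. In the version used in \cite{San26}, which comes from \cite[Proposition 7.1]{San20}, this size is $\exp(-M^{3+o(1)})$. Our main new ingredient is that for bounded functions the exponent can be brought down to $1$.

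There are three parts to the argument. We state them here and prove them in \S\S\ref{sec.cts}--\ref{sec.freiman}.

\begin{proposition}\label{prop.cts}
Suppose that $M\geq2$ and $\epsilon\in(0,1]$. Then there is an integer $1\leq t\leq(M/\epsilon)^{C_1}$ with the following property. Suppose that $G$ is a compact metrisable Abelian group, $\nu_0$ is a probability measure on $G$, and $f\in A(G)$ has $\|f\|_\infty\leq1$ and $\|f\|_{A(G)}\leq M$. Then there is a probability measure $\nu\ll\nu_0$ and a closed set $E\subset G$ such that, with $\beta:=\nu^{\ast t}$ and $F(x):=\int{f(x+y)\dd\beta(y)}$,
\begin{enumerate}[label=(\roman*)]
\item\label{pt.size} $\nu_0(E)\geq\exp(-C_2\epsilon^{-2}M\log^2(M/\epsilon))$;
\item\label{pt.period} $|F(x+y)-F(x+y')|\leq\epsilon$ for all $x\in G$ and $y,y'\in E$;
\item\label{pt.var} $\int{|f(x+y)-F(x)|^2\dd\beta(y)}\leq\epsilon^2$ for all $x\in G$.
\end{enumerate}
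\end{proposition}

If $f$ is unimodular then \ref{pt.var} stops $F$ from vanishing, and \ref{pt.period} then forces $F$ to wind around $0$ at the same rate everywhere. The second part makes this precise.

\begin{lemma}\label{lem.bohr}
Suppose that $\psi:\T\rightarrow\T$ is continuous, $I_1,I_2\subset\R$ are closed intervals of length $\rho\in(0,1]$, and $a_1\neq a_2$ are reals such that
\begin{equation}\label{eqn.windows}
\psi(x)-a_jx\text{ has variation at most }\tfrac1{16}|a_1-a_2|\rho\text{ on }I_j\text{, for }j=1,2.
\end{equation}
Let $\beta$ be a probability measure on $[0,\rho/4]$ and $F(x):=\int{e(\psi(x+y))\dd\beta(y)}$. If $h\in(0,\rho/4]$, and $|F(x)|\geq\frac12$ and $|F(x+h)-F(x)|\leq\frac14$ for all $x$, then $|a_1-a_2|h\leq1$.
\end{lemma}

For Theorem \ref{thm.density} we follow Sanders \cite{San26} in working with the graph of $\phi$. The third part supplies the measure $\nu_0$ for this.

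\begin{lemma}\label{lem.graph}
Suppose that $M\geq2$, $\delta\in[1/M,1]$, $t\in\N$, and $\Gamma$ is the graph of a function $\T_P\rightarrow\T_Q$ with at least $M^{-6}P^3$ additive quadruples. Suppose that $g\in A(\T^2)$ has $\|g\|_\infty\leq1$, $\|g\|_{A(\T^2)}\leq M$, and $|g-1|\leq\delta$ on $\Gamma$. Then there is $B\subset\T_P\times\T_Q$ containing $0$ such that
\begin{enumerate}[label=(\roman*)]
\item $|B|\geq\exp(-O(\delta^{-1}M\log^2(Mt)))P$, and the points of $B$ have distinct first coordinates;
\item both coordinates of every element of $B-B$ are within $1/Mt$ of $0$;
\item for every probability measure $\beta$ on $tB$ there is $c\in\T^2$ with $$\Re\int{g(c+u)\dd\beta(u)}\geq1-3\delta.$$
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.every}]
Let $U$ be the union of the open arcs on which $\phi$ has bounded variation, and suppose that $\phi'$ is not almost everywhere constant on $U$. By Lebesgue's differentiation theorem, for almost every $x_0\in U$ the variation of $\phi(x)-\phi'(x_0)x$ on $[x_0,x_0+\rho]$ is $o(\rho)$ as $\rho\rightarrow0$. Taking two such points with different derivatives we get $\rho,I_1,I_2,a_1,a_2$ for which $\phi$ satisfies (\ref{eqn.windows}). For $z\neq0$ the map $\psi:=-z\phi$ then satisfies (\ref{eqn.windows}) with slopes $-za_1$ and $-za_2$.

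Put $M:=\max\{2,\|e(\psi)\|_{A(\T)}\}$, which we may assume is finite. Apply Proposition \ref{prop.cts} with $\epsilon=\frac14$, $f=e(\psi)$, and $\nu_0$ uniform on $[0,\rho/4t]$. Then $\beta$ is supported on $[0,\rho/4]$. Since $|f|=1$, the integral in \ref{pt.var} is $1-|F(x)|^2$, so $|F|\geq\frac12$. By \ref{pt.size} there are two points of $E\cap[0,\rho/4t]$ whose difference $h$ has
\begin{equation*}
\frac\rho4\geq h\geq\frac{\rho}{4t}\exp(-O(M\log^2M)).
\end{equation*}
In view of \ref{pt.period}, Lemma \ref{lem.bohr} applies and gives $|z||a_1-a_2|h\leq1$. As $t=M^{O(1)}$, this means
\begin{equation*}
\log|z|\leq O(M\log^2M)+O_\phi(1),
\end{equation*}
which contradicts the hypothesis if $c_1$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.density}]
Let $\alpha>0$ be less than the upper density of the given set, and put
\begin{equation*}
\delta:=10^{-6}\alpha^2\text{ and }\epsilon:=\alpha\delta/15.
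\end{equation*}
Conjugation preserves the algebra norm. Hence there are arbitrarily large $N$ with a set $Z\subset\{1,\dots,N\}$ such that $|Z|\geq\alpha N$ and $\|e(z\phi)\|_{A(\T)}\leq M$ for all $z\in Z$, where $M\rightarrow\infty$ and $M\log^2M=o(\log N)$. We work with such an $N$, taken sufficiently large. Put
\begin{equation*}
K(\theta):=\frac1{|Z|}\sum_{z\in Z}{e(z\theta)}\text{ and }g(x,y):=K(\phi(x)-y),
\end{equation*}
so that $\|g\|_\infty\leq1$ and $\|g\|_{A(\T^2)}\leq M$. The function $K$ is $2\pi N$-Lipschitz, and we need two further facts about it:
\begin{gather}
\label{eqn.k1}\text{if }\|\theta\|_\T\leq\alpha/8\text{ and }\Re K(\theta)\geq1-14\delta\text{ then }\|\theta\|_\T\leq1/8N;\\
\label{eqn.k2}\text{if }\|\theta\|_\T,\|\theta'\|_\T\leq1/8N\text{ then }|K(\theta)-K(\theta')|\geq2\alpha N\|\theta-\theta'\|_\T.
\end{gather}
For the first, suppose $1/8N\leq\theta\leq\alpha/8$. The number of $z\in\{1,\dots,N\}$ with $\|z\theta\|_\T\leq\alpha/200$ is at most $(N\theta+2)(\alpha/100\theta+1)\leq\alpha N/2$. Since $1-\cos2\pi x\geq8\|x\|_\T^2$, this gives $1-\Re K(\theta)\geq4(\alpha/200)^2=100\delta$. The second holds because the derivative of $\Im K$ is at least $\pi|Z|/\sqrt2$ on $[-1/8N,1/8N]$.

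Let $P$ be a prime in $[\sqrt N,2\sqrt N]$ and $Q:=\lceil7MN\rceil$. Let $\phi^*:\T_P\rightarrow\T_Q$ be got by rounding $\phi$, and let $\Gamma$ be its graph. For $z\in Z$ we have $|e(z\phi^*)-e(z\phi)|\leq1/2M$ on $\T_P$, and in particular $|g-1|\leq\delta$ on $\Gamma$. The restriction of $e(z\phi)$ to $\T_P$ is unimodular with algebra norm at most $M$, so by Parseval's theorem it has a Fourier coefficient of modulus at least $1/M$. Thus $e(z\phi^*)$ has one of modulus at least $1/2M$, and the number of additive quadruples in $\Gamma$ is
\begin{equation*}
\frac1{PQ}\sum_{r=1}^P\sum_{z=1}^Q{\bigg|\sum_{x\in\T_P}{e(z\phi^*(x)-rx)}\bigg|^4}\geq\frac{\alpha N}{PQ}\left(\frac{P}{2M}\right)^4\geq M^{-6}P^3.
\end{equation*}
Take $t$ from Proposition \ref{prop.cts} and $B$ from Lemma \ref{lem.graph}. Apply the proposition to $g$, with $\nu_0$ uniform on $B$, to get $\beta$, $F$ and $E$. Then
\begin{equation*}
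|E\cap B|\geq\exp(-O_\alpha(M\log^2M))P\geq2.
\end{equation*}
The difference of two points of $E\cap B$ is some $h=(h_1,h_2)$ with $h_1\in\T_P\setminus\{0\}$, with $\|h_1\|_\T,\|h_2\|_\T\leq1/M$, and with
\begin{equation}\label{eqn.per}
|F(c+h)-F(c)|\leq\epsilon\text{ for all }c\in\T^2.
\end{equation}

Let $(u_1,u_2)$ be distributed according to $\beta$, and for $x\in\T$ consider the finitely valued random variable $Y_x:=\phi(x+u_1)-u_2$. Then $F(x,y)=\E K(Y_x-y)$. Also $\|Y_x-\phi(x)\|_\T\leq\eta$, where
\begin{equation*}
\eta:=\frac1M+\sup\{\|\phi(x)-\phi(x')\|_\T:\|x-x'\|_\T\leq1/M\}=o(1).
\end{equation*}
By \ref{pt.var} and Chebyshev's inequality, for all $x,y\in\T$,
\begin{equation}\label{eqn.cheb}
|K(Y_x-y)-F(x,y)|\leq2\epsilon\text{ with probability at least }3/4.
\end{equation}
Call $(x,y)$ \emph{good} if $\|y-\phi(x)\|_\T\leq2\eta$ and $\Re F(x,y)\geq1-12\delta$.

There is a good point. Indeed, Lemma \ref{lem.graph} gives $(x_0,y)$ with $\E(1-\Re K(Y_{x_0}-y))\leq3\delta$. Since $1-\Re K(\theta)$ is the average over $z \in Z$ of $\frac12|e(z\theta)-1|^2$, we get $\E(1-\Re K(Y_{x_0}-Y'))\leq12\delta$ for an independent copy $Y'$ of $Y_{x_0}$. So $(x_0,y_0)$ is good for some value $y_0$ of $Y'$.

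Now suppose that $(x,y)$ is good, and let $\mathcal{Y}$ be the set of values of $Y_x$ satisfying the inequality in (\ref{eqn.cheb}). By (\ref{eqn.k1}) every element of $\mathcal{Y}$ is within $1/8N$ of $y$, and so by (\ref{eqn.k2}) the diameter of $\mathcal{Y}$ is at most $2\epsilon/\alpha N$. Pick $y'\in\mathcal{Y}$. Then $|K(Y_x-y')-1|\leq4\pi\epsilon/\alpha$ with probability at least $3/4$. Combining this with (\ref{eqn.cheb}) at $(x,y')$ gives
\begin{equation*}
|F(x,y')-1|\leq4\pi\epsilon/\alpha+2\epsilon\leq\delta.
\end{equation*}
As $\|y'-\phi(x)\|_\T\leq\eta$, it follows from (\ref{eqn.per}) that $(x+h_1,y'+h_2)$ is good.

Iterating from $(x_0,y_0)$ we get
\begin{equation*}
\|\phi(x_0+jh_1)-y_0-jh_2\|_\T\leq2\eta+j/8N\text{ for all }j\geq0.
\end{equation*}
Since $h_1$ generates $\T_P$, we conclude that
\begin{equation*}
\|\phi(x+2u)-2\phi(x+u)+\phi(x)\|_\T\leq8\eta+2P/N\text{ for all }x\in x_0+\T_P\text{ and }u\in\T_P.
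\end{equation*}
Letting $N\rightarrow\infty$, the left side vanishes for all $x,u\in\T$. The second difference of a lift of $\phi$ is therefore a continuous integer-valued function of $(x,u)$. It is $0$ when $u=0$, so it is identically $0$, and $\phi$ is affine.
\end{proof}

The power of $M$ in Proposition \ref{prop.cts}\ref{pt.size} cannot be lowered, as one sees by running the proof of Theorem \ref{thm.every} on a piecewise linear map. What keeps that proof from reaching singular maps is that a single function $e(z\phi)$ may do all of its winding on a set of very small measure, and then this winding can be lost on passing to $F$.

\section{Quantitative continuity}\label{sec.cts}

The proofs in \cite{GK,San07,San20} build a chain of Bohr sets, and at each step they pay to shrink all the directions introduced so far. We instead choose $\nu$ once, as the minimiser of an entropy with a penalty term, somewhat in the manner of Gowers, Green, Manners and Tao \cite{GGMT}.

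Throughout the section $G$, $\nu_0$ and $M$ are as in Proposition \ref{prop.cts}. We also fix a weight $W:\wh{G}\rightarrow\R_{\geq0}$ of total mass at most $M$, a real $\kappa\in(0,1]$, and an even integer $T\geq(64M)^8$. For a probability measure $\nu$ and $\gamma\in\wh{G}$ write
\begin{equation*}
m_\nu(\gamma):=\int{\gamma\dd\nu}\text{ and }\sigma_\nu(\gamma):=1-|m_\nu(\gamma)|^2=\min_{\omega\in\mathbb{C}}{\int{|\gamma-\omega|^2\dd\nu}}.
\end{equation*}
Let $D(\nu\|\nu_0):=\int{\log(\mathrm{d}\nu/\mathrm{d}\nu_0)\dd\nu}$ be the relative entropy, which is infinite unless $\nu\ll\nu_0$, and put
\begin{equation*}
\mathcal{E}(\nu):=\kappa D(\nu\|\nu_0)+\sum_{\gamma \in \wh{G}}{W(\gamma)\log(1+T\sigma_\nu(\gamma))}.
\end{equation*}
The first term is weak-$\ast$ lower semicontinuous and the second is weak-$\ast$ continuous, so $\mathcal{E}$ attains its minimum over probability measures. From now on $\nu$ is a minimiser, $m:=m_\nu$, and $\sigma:=\sigma_\nu$. Comparison with $\nu_0$ shows that
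\begin{equation}\label{eqn.entropy}
D(\nu\|\nu_0)\leq\kappa^{-1}M\log(1+T).
\end{equation}

\begin{lemma}\label{lem.min}
Suppose that $\nu=\sum_ip_i\nu_i$ is a finite convex combination of probability measures, and put $\overline{\sigma}:=\sum_ip_i\sigma_{\nu_i}$. Then $\overline{\sigma}\leq\sigma$ and
\begin{equation}\label{eqn.mix}
\sum_\gamma{W(\gamma)\log\frac{1+T\sigma(\gamma)}{1+T\overline{\sigma}(\gamma)}}\leq\kappa\sum_i{p_iD(\nu_i\|\nu)}.
\end{equation}
In particular, if $v$ is a bounded measurable real function with $\int{v\dd\nu}=0$ then
\begin{equation}\label{eqn.bessel}
\sum_\gamma{W(\gamma)\frac{|\int{\gamma v\dd\nu}|^2}{\sigma(\gamma)+1/T}}\leq\kappa\int{v^2\dd\nu}.
\end{equation}
\end{lemma}
\begin{proof}
We have the identities
\begin{equation*}
\sigma-\overline{\sigma}=\sum_i{p_i|m_{\nu_i}-m|^2}\text{ and }\sum_i{p_iD(\nu_i\|\nu_0)}=D(\nu\|\nu_0)+\sum_i{p_iD(\nu_i\|\nu)}.
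\end{equation*}
So (\ref{eqn.mix}) follows from $\mathcal{E}(\nu)\leq\sum_ip_i\mathcal{E}(\nu_i)$ and concavity of the logarithm. For (\ref{eqn.bessel}), rescale so that $|v|\leq1$ and take $\nu_\p:=(1+v)\nu$ and $\nu_-:=(1-v)\nu$ with equal weights. Each has relative entropy at most $\int{v^2\dd\nu}$ with respect to $\nu$, and $\sigma(\gamma)-\overline{\sigma}(\gamma)=|\int{\gamma v\dd\nu}|^2$. Now use $\log(X/Y)\geq(X-Y)/X$.
\end{proof}

We shall reveal the steps of a random walk with step distribution $\nu$ one at a time. Write $g_s(x):=\int{g(x+y)\dd\nu^{\ast s}(y)}$. The next lemma handles all but the last few steps. It is a form of Landau's inequality $\|\Phi'\|_\infty^2=O(\|\Phi\|_\infty\|\Phi''\|_\infty)$.

\begin{lemma}\label{lem.landau}
Suppose that $g\in A(G)$ is real with $\|g\|_\infty\leq1$ and $|\wh{g}|\leq W$, and $s$ is an integer with $\kappa^{-1}<s\leq2T$. Then
\begin{equation*}
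\int{(g_{s-1}(x+y)-g_s(x))^2\dd\nu(y)}\leq\frac{128\kappa}{s}\text{ for all }x\in G.
\end{equation*}
\end{lemma}
\begin{proof}
Put $u(y):=g_{s-1}(x+y)-g_s(x)$, which has $\nu$-mean zero, and $u_+:=\max\{u,0\}$. Since $g$ may be replaced by $-g$, it suffices to show that $V:=\int{u_+^2\dd\nu}$ is at most $64\kappa/s$. We may assume $V>0$. The function $v:=u_+-\int{u_+\dd\nu}$ has
\begin{equation*}
\int{v\dd\nu}=0,\quad\int{v^2\dd\nu}\leq V,\quad\int{uv\dd\nu}=V,\quad\text{and}\quad v\geq-\sqrt V.
\end{equation*}
For $0\leq\tau\leq1/(2\sqrt V)$ the measure $\nu_\tau:=(1+\tau v)\nu$ is therefore a probability measure with $\nu_\tau\geq\frac12\nu$. It follows that $\sigma_{\nu_\tau}\geq\frac12\sigma$, and so $|m_{\nu_\tau}|\leq\exp(-\sigma/4)$. Consider
\begin{equation*}
\Phi(\tau):=\int{g(x+y)\dd\nu_\tau^{\ast s}(y)}=\sum_\gamma{\wh{g}(\gamma)\gamma(x)\left(m(\gamma)+\tau\int{\gamma v\dd\nu}\right)^s}.
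\end{equation*}
Then $|\Phi|\leq1$ on this range, and $\Phi'(0)=sV$. As $2\leq s\leq2T$ and $\sigma\leq1$ we have
\begin{equation*}
(\sigma+1/T)\exp(-(s-2)\sigma/4)\leq\frac{6}{s},
\end{equation*}
so (\ref{eqn.bessel}) gives
\begin{equation*}
|\Phi''(\tau)|\leq s^2\sum_\gamma{W(\gamma)\left|\int{\gamma v\dd\nu}\right|^2\exp(-(s-2)\sigma(\gamma)/4)}\leq6s\kappa V.
\end{equation*}
By Taylor's theorem $\tau sV\leq2+3\tau^2s\kappa V$. Taking $\tau:=\min\{1/(6\kappa),1/(2\sqrt V)\}$ we get $sV\leq\max\{24\kappa,8\sqrt V\}$. Thus either $V\leq24\kappa/s$, or $V\leq64/s^2\leq64\kappa/s$.
\end{proof}

The last few steps only affect the characters for which $\sigma$ is fairly large. For these we use Riesz products in the way that goes back to Drury \cite{Dru} and M\'ela \cite{Mel}, and which Sanders \cite{San07} used to bound the dimension of a large spectrum. Put $\ell:=\lceil\log_2M\rceil$.

\begin{lemma}\label{lem.riesz}
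Suppose that $r\in A(G)$ is real with $\|r\|_\infty\leq1$ and $\|r\|_{A(G)}\leq M$, and put $b(\gamma):=\int{r\gamma\dd\nu^{\ast T}}$. Then
\begin{equation*}
\sum_{\gamma:\sigma(\gamma)\geq T^{-1/4}}{W(\gamma)|b(\gamma)|}\leq32\kappa\ell+MT^{-1/8}.
\end{equation*}
\end{lemma}
\begin{proof}
For finite $\Lambda\subset\wh{G}$ and $n\in\{-1,0,1\}^\Lambda$ write $\Lambda^n:=\prod_{\lambda\in\Lambda}\lambda^{n_\lambda}$ and $|n|:=\sum_\lambda|n_\lambda|$. Call $\Lambda$ \emph{independent} if $\sigma(\Lambda^n)\geq T^{-3/4}$ whenever $n\neq0$. We first show that
\begin{equation}\label{eqn.sidon}
\sum_{\lambda\in\Lambda}{|b(\lambda)|}\leq8\ell\text{ whenever $\Lambda$ is independent and }|\Lambda|\leq\tfrac12T^{1/4}.
\end{equation}
For such a set
\begin{equation}\label{eqn.mass}
\sum_n{2^{-|n|}|m(\Lambda^n)|^T}\leq1+2^{|\Lambda|}\exp(-T^{1/4}/2)\leq2.
\end{equation}
Choose unimodular $\omega_\lambda$ with $\omega_\lambda b(\lambda)=|b(\lambda)|$, and put
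\begin{equation*}
R_\zeta:=\prod_{\lambda\in\Lambda}{(1+\zeta\Re(\omega_\lambda\lambda))}\text{ and }p(\zeta):=\int{rR_\zeta\dd\nu^{\ast T}}.
\end{equation*}
Then $p$ is a real polynomial with $p'(0)=\sum_\lambda|b(\lambda)|$. For $\zeta\in[-1,1]$ we have $R_\zeta\geq0$, so $|p(\zeta)|\leq2$ by (\ref{eqn.mass}).

Since $T$ is even there is a probability measure $\nu'$ with $m_{\nu'}=|m|^T$, namely the convolution of $\nu^{\ast T/2}$ with its reflection. For complex $|\zeta|\leq1$ and any $\gamma\in\wh{G}$ we then have
\begin{equation*}
\left|\int{\gamma R_\zeta\dd\nu^{\ast T}}\right|\leq\sum_n{2^{-|n|}|m(\gamma\Lambda^n)|^T}=\int{\gamma\prod_{\lambda\in\Lambda}{(1+\Re\lambda)}\dd\nu'}\leq\int{\prod_{\lambda\in\Lambda}{(1+\Re\lambda)}\dd\nu'}\leq2,
\end{equation*}
again by (\ref{eqn.mass}). Hence $|p|\leq2M$ on the unit disc, and each coefficient of $p$ is at most $2M$ in modulus. The part of $p$ of degree at most $\ell$ is therefore bounded by $2+2M2^{-\ell}\leq4$ on $[-\frac12,\frac12]$. Bernstein's inequality gives $p'(0)\leq8\ell$, which is (\ref{eqn.sidon}).

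Characters with $|b(\gamma)|<T^{-1/8}$ contribute at most $MT^{-1/8}$ to the sum in the lemma. Let $\mathcal{S}$ be any finite set of characters with $\sigma\geq T^{-1/4}$ and $|b|\geq T^{-1/8}$. Go through $\mathcal{S}$ in order of non-increasing $|b|$, keeping a character whenever the kept set remains independent, and let $\Lambda$ be the result. Since $T^{1/8}>32\ell$, (\ref{eqn.sidon}) shows that the kept set never reaches size $\lfloor\frac12T^{1/4}\rfloor$. In particular (\ref{eqn.sidon}) applies to $\Lambda$.

For $\theta>0$ put $\mathcal{S}_\theta:=\{\gamma\in\mathcal{S}:|b(\gamma)|\geq\theta\}$, $\Lambda_\theta:=\Lambda\cap\mathcal{S}_\theta$, and $k:=|\Lambda_\theta|$. By construction every $\gamma\in\mathcal{S}_\theta$ has the form $\chi\Lambda_\theta^n$ with $\sigma(\chi)<T^{-3/4}$. Divide the circle into $T$ equal arcs, and partition $G$ into at most $T^k$ cells according to the arcs in which the characters of $\Lambda_\theta$ take their values. Let the $\nu_i$ be $\nu$ conditioned on the cells of positive measure, and the $p_i$ the measures of those cells. Then
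\begin{equation*}
\sum_i{p_iD(\nu_i\|\nu)}=\sum_i{p_i\log p_i^{-1}}\leq k\log T.
\end{equation*}
On each cell $\Lambda_\theta^n$ is within $\pi k/T$ of a unimodular constant, so for $\gamma=\chi\Lambda_\theta^n\in\mathcal{S}_\theta$ we have
\begin{equation*}
\overline{\sigma}(\gamma)\leq2(\pi k/T)^2+2\overline{\sigma}(\chi)\leq3T^{-3/4},\text{ and hence }\frac{1+T\sigma(\gamma)}{1+T\overline{\sigma}(\gamma)}\geq\frac{T^{3/4}}{4T^{1/4}}\geq T^{1/4}.
\end{equation*}
All terms on the left of (\ref{eqn.mix}) are non-negative, so $\sum_{\gamma\in\mathcal{S}_\theta}W(\gamma)\leq4\kappa|\Lambda_\theta|$. Integrating over $\theta$,
\begin{equation*}
\sum_{\gamma\in\mathcal{S}}{W(\gamma)|b(\gamma)|}\leq4\kappa\sum_{\lambda\in\Lambda}{|b(\lambda)|}\leq32\kappa\ell.
\end{equation*}
Since $\mathcal{S}$ was arbitrary the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.cts}]
Take $W(\gamma):=\frac12(|\wh{f}(\gamma)|+|\wh{f}(\overline{\gamma})|)$, and
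\begin{equation*}
T:=(2\lceil C_3M\epsilon^{-3}\rceil)^{16},\quad\kappa:=\frac{\epsilon^2}{2000\log T},\quad s_0:=\lceil\kappa^{-1}\rceil,\quad t:=T+s_0.
\end{equation*}
For $C_3$ large enough we have $T\geq(64M)^8$, $s_0\leq T$, and
\begin{equation}\label{eqn.large}
12Ms_0^{1/2}T^{-1/8}\leq\epsilon^2/2.
\end{equation}
The integer $t$ depends only on $M$ and $\epsilon$, and is at most $(M/\epsilon)^{C_1}$. Let $\nu$ be the minimiser, so that $\nu\ll\nu_0$ by (\ref{eqn.entropy}).

We begin with \ref{pt.var}. Let $g$ be the real or imaginary part of $f$, so that $|\wh{g}|\leq W$, and fix $x\in G$. Let $S_j$ be the sum of the first $j$ terms of a sequence of independent samples from $\nu$. Then $X_j:=g_{t-j}(x+S_j)$ is a martingale running from $g_t(x)$ to $g(x+S_t)$. By Lemma \ref{lem.landau},
\begin{equation*}
\E(X_T-X_0)^2\leq\sum_{s=s_0+1}^t{\frac{128\kappa}{s}}\leq256\kappa\log T.
\end{equation*}
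For the remaining steps put $r_u(y):=\frac12(g(x+y+u)-g_{s_0}(x+y))$, and let $u$ have distribution $\nu^{\ast s_0}$. Then
\begin{equation*}
\E(X_t-X_T)^2=4\E_u\int{r_u^2\dd\nu^{\ast T}}=4\E_u\sum_\gamma{\wh{r_u}(\gamma)\int{r_u\gamma\dd\nu^{\ast T}}}.
\end{equation*}
We have $\|r_u\|_\infty\leq1$ and $|\wh{r_u}(\gamma)|\leq\frac12W(\gamma)|\gamma(u)-m(\gamma)^{s_0}|\leq W(\gamma)$. Lemma \ref{lem.riesz} therefore bounds the terms with $\sigma(\gamma)\geq T^{-1/4}$. For the other terms
\begin{equation*}
\E_u|\gamma(u)-m(\gamma)^{s_0}|\leq(1-|m(\gamma)|^{2s_0})^{1/2}\leq(s_0\sigma(\gamma))^{1/2}\leq s_0^{1/2}T^{-1/8}.
\end{equation*}
Since $\ell\leq\log T$ we get
\begin{equation*}
\E(X_t-X_T)^2\leq128\kappa\log T+6Ms_0^{1/2}T^{-1/8}.
\end{equation*}
Adding these estimates for the real and imaginary parts and using (\ref{eqn.large}), the integral in \ref{pt.var} is at most $768\kappa\log T+\epsilon^2/2\leq\epsilon^2$.

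For the other two conclusions put
\begin{equation*}
\Delta(y):=\sum_\gamma{|\wh{f}(\gamma)||m(\gamma)|^t|\gamma(y)-m(\gamma)|}\text{ and }E:=\{y\in G:\Delta(y)\leq\epsilon/2\}.
\end{equation*}
As $\wh{F}=\wh{f}m^t$ we have $|F(x+y)-F(x+y')|\leq\Delta(y)+\Delta(y')$, which gives \ref{pt.period}. Moreover
\begin{equation*}
\int{\Delta\dd\nu}\leq\sum_\gamma{|\wh{f}(\gamma)|\exp(-T\sigma(\gamma)/2)\sigma(\gamma)^{1/2}}\leq MT^{-1/2}\leq\epsilon/4,
\end{equation*}
so $\nu(E)\geq\frac12$. Relative entropy does not increase on passing to the partition $\{E,G\setminus E\}$, whence
\begin{equation*}
\tfrac12\log\nu_0(E)^{-1}-\log2\leq D(\nu\|\nu_0).
\end{equation*}
By (\ref{eqn.entropy}) the right side is $O(\epsilon^{-2}M\log^2(M/\epsilon))$, and \ref{pt.size} follows.
\end{proof}

\section{Bohr's theorem on mean motion}\label{sec.bohr}

Bohr \cite{Boh} showed that the argument of an almost periodic function bounded away from $0$ is linear up to a bounded error. The opening step of the next proof is his.

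\begin{proof}[Proof of Lemma \ref{lem.bohr}]
Write $F=|F|e(\Psi)$ with $\Psi:\R\rightarrow\R$ continuous. Since $|F(x+h)/F(x)-1|\leq\frac12$, the number $\Psi(x+h)-\Psi(x)$ is within $\frac1{12}$ of an integer. By continuity this is the same integer, say $n$, for all $x$.

Fix $j$ and write $I_j=[u,u+\rho]$ and $V:=\frac1{16}|a_1-a_2|\rho$. The curve
\begin{equation*}
x\mapsto F(x)e(-a_jx)=\int{e(\psi(x+y)-a_j(x+y))e(a_jy)\dd\beta(y)}
\end{equation*}
has length at most $2\pi V$ on $[u,u+3\rho/4]$. It stays outside the open disc of radius $\frac12$, and there radial projection onto the unit circle is $2$-Lipschitz. So $\Psi(x)-a_jx$ has variation at most $2V$ on this interval.

Put $k:=\lfloor3\rho/4h\rfloor$, so that $kh\geq\rho/2$. The number $\Psi(u+kh)-\Psi(u)$ is within $2V$ of $a_jkh$ and within $k/12$ of $kn$. Hence
\begin{equation*}
|a_jh-n|\leq\frac1{12}+\frac{2V}{k}\leq\frac1{12}+\frac14|a_1-a_2|h.
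\end{equation*}
Combining the cases $j=1$ and $j=2$ gives $|a_1-a_2|h\leq\frac13$.
\end{proof}

\section{Freiman's theorem}\label{sec.freiman}

As in \cite{San26}, we pass from additive quadruples to structure using the Balog-Szemer\'edi-Gowers theorem and a Freiman-type theorem. The version of the latter that we need is the following.

\begin{theorem}[{Sanders \cite[Theorem 1.1]{San12}}]\label{thm.br}
Suppose that $S$ is a finite non-empty subset of an Abelian group with $|S+S|\leq L|S|$ and $L\geq2$. Then $2S-2S$ contains a coset progression
\begin{equation*}
\mathcal{P}=H+\{l_1v_1+\dots+l_dv_d:l_i\in\Z,\ |l_i|\leq L_i\},
\end{equation*}
where $H$ is a finite subgroup, $d=O(\log^6L)$, and $|\mathcal{P}|\geq\exp(-O(\log^7L))|S|$.
\end{theorem}

This only gives a progression on which the graph has density $M^{-O(1)}$. We improve matters with a greedy density increment, similar to the one used by Tsang, Wong, Xie and Zhang \cite{TWXZ} for Boolean functions on $\mathbb{F}_2^n$.

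\begin{proof}[Proof of Lemma \ref{lem.graph}]
By the Balog-Szemer\'edi-Gowers theorem and the Pl\"unnecke-Ruzsa inequalities (see \cite[Chapters 2 and 6]{TV}) there is $S\subset\Gamma$ with
\begin{equation*}
|S|\geq M^{-O(1)}P\text{ and }|S+S|\leq|3S-2S|\leq M^{O(1)}|S|.
\end{equation*}
Let $\mathcal{P}$ be given by Theorem \ref{thm.br}; we may assume that $d\geq1$ and every $L_i\geq1$.

Consider the random element $v+l_1v_1+\dots+l_dv_d$, where $v$ is uniform on $H$, the $l_i$ take the value $l\in\Z$ with probability proportional to $\exp(-4d|l|/L_i)$, and all are independent. It lies in $\mathcal{P}$ with probability at least $1-2d\exp(-4d)\geq\frac12$. Averaging over translates by elements of $S-\mathcal{P}\subset3S-2S$, some translate $\mu_0$ of its law has
\begin{equation*}
\mu_0(S)\geq\frac{|S|}{2|3S-2S|}\geq M^{-O(1)}.
\end{equation*}

We now define probability measures $\mu_1,\mu_2,\dots$ inductively. Write $\mu_j^S$ for $\mu_j$ conditioned on $S$. Suppose there is a character $\gamma_j$ of $\T^2$ and a unimodular $\omega_j$ with
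\begin{equation*}
\omega_j\left(\int{\gamma_j\dd\mu_j^S}-\int{\gamma_j\dd\mu_j}\right)\geq\frac\delta M.
\end{equation*}
Then put
\begin{equation*}
\mu_{j+1}:=\left(1+\frac14\Re\omega_j\left(\gamma_j-\int{\gamma_j\dd\mu_j}\right)\right)\mu_j.
\end{equation*}
The factor multiplying $\mu_j$ lies in $[\frac12,\frac32]$, and $\mu_{j+1}(S)\geq(1+\delta/4M)\mu_j(S)$. The process therefore stops after $k=O(\delta^{-1}M\log M)$ steps, at a measure $\mu:=\mu_k$. Expanding $g$ in its Fourier series, we get $|\int{g\dd\mu}-\int{g\dd\mu^S}|\leq\delta$. Since $S\subset\Gamma$, it follows that
\begin{equation}\label{eqn.near1}
\left|\int{g\dd\mu}-1\right|\leq2\delta.
\end{equation}

Put $\eta:=1/(8Mt(d^2+k))$, and fix a representation for each element of $\mathcal{P}$. Partition $\mathcal{P}$ into at most $(3/\eta)^{d+k+2}$ classes so that, on each class,
\begin{itemize}
\item each $l_i$ varies by at most $\eta L_i$;
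\item each of $\gamma_0,\dots,\gamma_{k-1}$ varies by at most $2\pi\eta$;
\item both coordinates vary by at most $\eta$.
\end{itemize}
If $X\subset\mathcal{P}$ consists of points with the same first coordinate, then $|X||S|=|X+S|\leq|3S-2S|$ because $S$ lies in a graph, and so $|X|\leq M^{O(1)}$. Take the largest class, keep one point for each first coordinate that occurs, and translate the result so that it contains $0$. This is $B$. It satisfies (ii), and it satisfies (i) since $d=O(M)$ and $\log\eta^{-1}=O(\log Mt)$.

Finally, translation by an element of $B$ changes each point mass of $\mu_0$ by a factor of at most $\exp(4d^2\eta)$ in either direction. It changes each of the $k$ factors defining $\mu$ by a factor of at most $\exp(4\eta)$. So translation by $u\in tB$ changes each point mass of $\mu$ by a factor of at most $\exp(1/2M)\leq1+\delta$, and by (\ref{eqn.near1})
\begin{equation*}
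\Re\int{g(c+u)\dd\mu(c)}\geq1-3\delta\text{ for all }u\in tB.
\end{equation*}
Integrating over $u$ with respect to $\beta$ and choosing the best $c$ gives (iii).
\end{proof}

\end{document}
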